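\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\let\le=\leqslant
\let\ge=\geqslant
\DeclareMathOperator{\ad}{ad}

\title{A short proof of almost nilpotency for Lie algebras with a metacyclic Frobenius group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite Frobenius group with cyclic kernel $F$ and complement $H$ act on a Lie algebra $L$, with $\dim C_L(F)=m$ finite and $C_L(H)$ nilpotent of class $c$. Makarenko and Khukhro showed that some subalgebra of $(m,c,|F|,|H|)$-bounded codimension is nilpotent of $(c,|H|)$-bounded class. They derived this from the previously known case $m=0$ by the method of graded centralizers. A much shorter derivation is given here, valid over any field. It bounds the class by $f(f+1)$, where $f$ is the bound for $m=0$, and bounds the codimension by a quadratic function of $m$.
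\end{abstract}

\noindent\textbf{Key words.} Lie algebra, Frobenius group, almost regular automorphism, upper central series, breadth

\section{Introduction}

A finite group $FH$ is a \emph{Frobenius group} with kernel $F$ and complement $H$ if it is a semidirect product of non-trivial subgroups $F\trianglelefteq FH$ and $H$, and all orbits of $H$ on $F\setminus\{1\}$ under conjugation have length $|H|$. Throughout this paper the kernel is cyclic, which makes $FH$ metacyclic.

Interest in such groups as groups of automorphisms goes back to Problem~17.72 of Mazurov in \cite{kour}, the first part of which was solved by Makarenko and Shumyatsky \cite{MS}. The basic result for Lie algebras is due to Khukhro, Makarenko and Shumyatsky \cite{KMS}. It says that if $F$ has no non-zero fixed points on $L$ and the fixed-point subalgebra $C_L(H)$ is nilpotent of class $c$, then $L$ is nilpotent of class at most some number $f(|H|,c)$.

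Makarenko and Khukhro \cite[Theorem~1.1]{MK} allowed $C_L(F)$ to have any finite dimension and obtained a nilpotent subalgebra of bounded codimension and bounded class. They assumed that the characteristic does not divide $|H|$, and removed this assumption in \cite[Corollary~1.3]{KM}. Our purpose is a short proof of their theorem, in the following explicit form.

\begin{theorem}\label{main}
Let a Frobenius group $FH$, with cyclic kernel $F$ of order $n$ and complement $H$ of order $q$, act by automorphisms on a Lie algebra $L$ over an arbitrary field. Assume that $\dim C_L(F)=m<\infty$ and that $C_L(H)$ is nilpotent of class $c$. Let $f=f(q,c)$ be the number in Theorem~\ref{regular}. Then $L$ contains an $FH$-invariant subalgebra of codimension at most
$$m^2\bigl(2(f+1)nq\bigr)^{f+2}$$
that is nilpotent of class at most $f(f+1)$.
\end{theorem}

For non-cyclic kernels there are counterexamples already with $m=0$; see \cite{KMS}. The bound for the class that results from the argument in \cite{MK} is $\sum_{i=1}^{f+1}\bigl(f(f+1)^2\bigr)^i$. When the field contains a primitive $n$th root of unity, our proof also gives a bound for the codimension that does not involve $n$ (Remark~\ref{split}).

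The only earlier proofs known to us are those in \cite{MK,KM}. Both use the method of graded centralizers, introduced by Khukhro \cite{Kh}. One builds a tower of subspaces and of fixed representatives of increasing levels. Long commutators are reduced to two special forms by an iterated transformation. Each form is then shown to vanish by rewriting its parts in representatives and running a collecting process.

The proof below needs no representatives, no reduction to special forms and no collecting process. It also needs no grading and no extension of the field. We first descend to a subalgebra $Z$ in which the fixed points of $F$, and their position in the upper central series, do not change on passing to an invariant subalgebra of small codimension. The main observation is that in such a $Z$ an element whose centralizer modulo the $j$th centre has small codimension lies in the $(j+f+1)$st centre. If the class of $Z$ were too large, this would let us choose $x_1,\dots,x_{f+1}$ one after another, keeping their commutator non-zero while imposing boundedly many linear conditions on each. Suitable conditions, however, force that commutator to vanish.

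The one result quoted without proof is the fixed-point-free theorem of \cite{KMS}, which is also the starting point of \cite{MK,KM}. Several ideas come from earlier work. Lemma~\ref{comb} is an ungraded form of \cite[Theorem~3.2]{MK}; we prove it by the standard device of attaching commuting variables, in place of a free Lie algebra. The linear conditions \eqref{orth} are Khukhro's centralizer property \cite{Kh}, imposed here on a single sequence of elements. The reduction to characteristic not dividing $n$ is taken from \cite{MK}. A descent on parameters that record fixed points along the lower central series occurs in the group-theoretic parts of \cite{Kh,KM}. Finally, passing from large centralizers to nilpotency is in the spirit of B.\,H.~Neumann's theorem on groups with bounded conjugacy classes \cite{N} and of its extension by Hempel and Palac\'{\i}n \cite{HP}; see \cite{I} for related work on Lie rings.

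Notation is fixed in \S\,2, and the combinatorial lemma is proved in \S\,3. The subalgebra $Z$ is chosen in \S\,4, and the main observation is proved in \S\,5. Theorem~\ref{main} follows in \S\,6.

\section{Preliminaries}

We write $[a_1,\dots,a_k]$ for the simple commutator $[\dots[[a_1,a_2],a_3],\dots,a_k]$ of weight $k$; for $k=1$ this is $a_1$. Any commutator is a linear combination of simple commutators with the same entries, all starting with one entry chosen in advance. This is a standard consequence of anticommutativity and the Jacobi identity.

The upper central series of a Lie algebra $M$ is $0=\zeta_0(M)\subseteq\zeta_1(M)\subseteq\cdots$. Its terms are ideals invariant under all automorphisms. We have $v\in\zeta_{j+k}(M)$ if and only if $[v,a_1,\dots,a_k]\in\zeta_j(M)$ for all $a_i\in M$. In particular,
\begin{equation}\label{sub}
K\cap\zeta_j(M)\subseteq\zeta_j(K)\quad\text{for every subalgebra } K\subseteq M.
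\end{equation}

From now on $L,F,H,n,q,m,c$ are as in Theorem~\ref{main}, and $G=FH$. Actions need not be faithful, and ``invariant'' means $G$-invariant. \emph{Up to and including Proposition~\ref{nilp} we assume that the characteristic does not divide $n$.} On any $G$-module over the ground field we can then define
$$\pi(x)=\frac1n\sum_{a\in F}x^a .$$
This is a projection onto the fixed points of $F$. It commutes with $G$, because $F$ is normal in $G$. For an invariant subalgebra $K$ of $L$ we put $K_0=C_K(F)=\pi(K)$, so that $\dim K_0\le m$.

\section{Combinatorial lemma}

We use the fixed-point-free case in the following form.

\begin{theorem}[{Khukhro--Makarenko--Shumyatsky \cite[Theorem~5.1]{KMS}}]\label{regular}
For all $q$ and $c$ there is a positive integer $f=f(q,c)$ with the following property. Let a Frobenius group with cyclic kernel $F$ and complement $H$ of order $q$ act by automorphisms on a Lie algebra $M$ over a field. If $C_M(F)=0$ and $C_M(H)$ is nilpotent of class at most $c$, then $M$ is nilpotent of class at most $f$.
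\end{theorem}

Put $T=f+1$.

\begin{lemma}\label{comb}
For any $x_1,\dots,x_T\in L$, the commutator $[x_1,\dots,x_T]$ is a linear combination of elements
\begin{equation}\label{term}
\bigl[\pi([y_1,\dots,y_k]),\,y_{k+1},\dots,y_T\bigr],\qquad 1\le k\le T,
\end{equation}
in each of which $y_1,\dots,y_T$ is a rearrangement of $x_1^{g_1},\dots,x_T^{g_T}$ for some $g_i\in G$.
\end{lemma}

\begin{proof}
Let $G$ act coefficientwise on the Lie algebra $L[t_1,\dots,t_T]$ of polynomials in commuting variables. Let $A$ be the subalgebra generated by all the elements $x_i^g\,t_i$, where $g\in G$ and $1\le i\le T$. Let $J$ be the ideal of $A$ generated by $\pi(A)$. Both $A$ and $J$ are invariant. Since $\pi$ vanishes on $A/J$, we have $C_{A/J}(F)=0$.

Let $R$ be a set of representatives of the $H$-orbits on $F\setminus\{1\}$. These orbits are regular, so for $v\in C_{A/J}(H)$ we have
$$0=n\pi(v)=v+\sum_{h\in H}\sum_{a\in R}v^{h^{-1}ah}=v+\sum_{h\in H}\Bigl(\sum_{a\in R}v^a\Bigr)^{h}.$$
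Thus $v$ is the image of an element $\sum_{h\in H}w^h$ with $w\in A$, and such an element lies in $C_A(H)\subseteq C_L(H)[t_1,\dots,t_T]$. Hence $C_{A/J}(H)$ is nilpotent of class at most $c$. By Theorem~\ref{regular},
$$[x_1,\dots,x_T]\,t_1\cdots t_T=[x_1t_1,\dots,x_Tt_T]\in J.$$
The ideal $J$ is spanned by the elements $[\pi([z_1,\dots,z_k]),z_{k+1},\dots,z_l]$, where $1\le k\le l$ and each $z_s$ is one of the generators $x_i^g\,t_i$. It remains to compare the coefficients of $t_1\cdots t_T$.
\end{proof}

\section{Stable subalgebras}

\begin{notation}
Put $N=fT$, \ $d=m(Tnq)^f$ \ and \ $b=2^fnqd$.
\end{notation}

\begin{definition}
An invariant subalgebra $Z$ of $L$ is \emph{stable} if every invariant subalgebra $K\subseteq Z$ with $\dim Z/K\le b$ satisfies
$$Z_0\subseteq K\qquad\text{and}\qquad Z_0\cap\zeta_j(K)\subseteq\zeta_j(Z)\quad\text{for all } j\le N.$$
\end{definition}

\begin{lemma}\label{exists}
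There is a stable subalgebra of codimension at most $(N+1)mb$ in $L$.
\end{lemma}

\begin{proof}
To an invariant subalgebra $M$ assign the integer
$$\mu(M)=\sum_{j=0}^{N}\dim\frac{M_0}{M_0\cap\zeta_j(M)},\qquad 0\le\mu(M)\le(N+1)m.$$
If $K\subseteq M$ is another invariant subalgebra, then \eqref{sub} gives
$$\dim\frac{K_0}{K_0\cap\zeta_j(K)}\le\dim\frac{K_0}{K_0\cap\zeta_j(M)}\le\dim\frac{M_0}{M_0\cap\zeta_j(M)},$$
so $\mu(K)\le\mu(M)$. Suppose that $\mu(K)=\mu(M)$. Then equality holds throughout for every $j\le N$. The case $j=0$ gives $K_0=M_0$, and then the left-hand equality gives $M_0\cap\zeta_j(K)=M_0\cap\zeta_j(M)$.

Consequently, if $M$ is not stable, it contains an invariant subalgebra of codimension at most $b$ with a smaller value of $\mu$. Starting from $L$, we reach a stable subalgebra in at most $(N+1)m$ such steps.
\end{proof}

\section{Properties of elements of small breadth}

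Fix a stable subalgebra $Z$ and write $\zeta_j=\zeta_j(Z)$. For $v\in Z$ let
$$C_j(v)=\{x\in Z\mid [v,x]\in\zeta_j\}.$$
This is a subalgebra, being the preimage of a centralizer in $Z/\zeta_j$. Its codimension $\beta_j(v)$ in $Z$ is the \emph{breadth} of $v$ modulo $\zeta_j$. Equivalently, $\beta_j(v)$ is the rank of $\ad v$ on $Z/\zeta_j$. Since $\ad[v,x]=\ad v\,\ad x-\ad x\,\ad v$ and $C_j(v^g)=C_j(v)^g$, we have
\begin{equation}\label{breadth}
\beta_j([v,x])\le2\beta_j(v),\qquad \beta_j(v^g)=\beta_j(v)\qquad(x\in Z,\ g\in G).
\end{equation}

\begin{lemma}\label{fixed}
Let $0\le j<N$. If $u\in Z$ and $\beta_j(u)\le2^fd$, then $[u,Z_0]\subseteq\zeta_j$ and $\pi(u)\in\zeta_{j+1}$.
\end{lemma}

\begin{proof}
The subalgebra $K=\bigcap_{g\in G}C_j(u^g)$ is invariant and has codimension at most $nq\cdot2^fd=b$ in $Z$. By stability $Z_0\subseteq K\subseteq C_j(u)$, which is the first assertion. Next, $\pi(u)\in Z_0\subseteq K$, and $\pi(u)$ is a linear combination of the $u^g$. Hence $[\pi(u),K]\subseteq K\cap\zeta_j\subseteq\zeta_j(K)$. Using stability again, we obtain $\pi(u)\in Z_0\cap\zeta_{j+1}(K)\subseteq\zeta_{j+1}$.
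\end{proof}

\begin{lemma}\label{key}
Let $0\le j<N$. If $v\in Z$ and $\beta_j(v)\le d$, then $v\in\zeta_{j+T}$.
\end{lemma}

\begin{proof}
We must show that $[v,x_2,\dots,x_T]\in\zeta_{j+1}$ for all $x_2,\dots,x_T\in Z$. Apply Lemma~\ref{comb} with $x_1=v$ and consider one of the resulting terms
$$[w,y_{k+1},\dots,y_T],\qquad w=\pi([y_1,\dots,y_k])\in Z_0.$$
Here $y_i=v^g$ for some $i$ and some $g\in G$. By \eqref{breadth}, Lemma~\ref{fixed} applies to every commutator $u$ of weight at most $T$ in elements of $Z$ that has $y_i$ as an entry.

If $i\le k$, take $u=[y_1,\dots,y_k]$. Then $w=\pi(u)\in\zeta_{j+1}$, so the term lies in $\zeta_{j+1}$.

If $i>k$, regard $w$ as a single entry and rewrite the term as a linear combination of simple commutators starting with $y_i$. Each of them has the form $[u,w,\dots]$, where $u=[y_i,\dots]$ is the initial segment preceding $w$. Since $[u,w]\in[u,Z_0]\subseteq\zeta_j$, the term lies in $\zeta_j$.
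\end{proof}

\section{Main theorem}

\begin{proposition}\label{nilp}
A stable subalgebra $Z$ is nilpotent of class at most $N$.
\end{proposition}

\begin{proof}
Suppose that $Z\ne\zeta_N$. We construct $x_1,\dots,x_T\in Z$ such that, for every $k$,
\begin{equation}\label{nonzero}
[x_1,\dots,x_k]\notin\zeta_{(T-k)T}
\end{equation}
and
\begin{equation}\label{orth}
\pi([x_k,z_1,\dots,z_l])=0\quad\text{whenever } 0\le l\le f \text{ and } z_1,\dots,z_l\in X_k,
\end{equation}
where $X_k=\{x_i^g\mid i<k,\ g\in G\}$.

For $k=1$ we need an element of $Z\cap\ker\pi$ outside $\zeta_N$. If there were none, the invariant subalgebra $\zeta_N$ would have codimension at most $m\le b$ in $Z$. By stability it would contain $Z_0$ as well as $Z\cap\ker\pi$, and so would equal $Z$. Hence $x_1$ exists.

Now let $1<k\le T$, and suppose that $x_1,\dots,x_{k-1}$ have been chosen. Since $|X_k|\le fnq$, condition \eqref{orth} asks that $x_k$ lie in the kernels of at most $(fnq+1)^f\le(Tnq)^f$ linear maps $Z\to Z_0$. It therefore defines a subspace $Y$ of codimension at most $d$ in $Z$. Put $v=[x_1,\dots,x_{k-1}]$ and $j=(T-k)T<N$. By \eqref{nonzero} for $k-1$ we have $v\notin\zeta_{j+T}$, so $\beta_j(v)>d$ by Lemma~\ref{key}. Hence $Y\not\subseteq C_j(v)$, and any $x_k\in Y\setminus C_j(v)$ satisfies both conditions.

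For $k=T$, condition \eqref{nonzero} says that $[x_1,\dots,x_T]\ne0$. Expand this commutator by Lemma~\ref{comb}, and let $u$ be the commutator to which $\pi$ is applied in one of the terms \eqref{term}. The entries of $u$ are elements $x_i^{g_i}$ with distinct indices $i$; let $x_s^g$ be the one with the largest index. Then $u^{g^{-1}}$ is a linear combination of commutators $[x_s,z_1,\dots,z_l]$ with $l\le f$ and $z_1,\dots,z_l\in X_s$. By \eqref{orth} we get $\pi(u)=\pi(u^{g^{-1}})^g=0$. So every term vanishes and $[x_1,\dots,x_T]=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the characteristic does not divide $n$, then Lemma~\ref{exists} and Proposition~\ref{nilp} give an invariant nilpotent subalgebra of class at most $N=f(f+1)$. Its codimension is at most
$$(N+1)mb\le T^2\,2^f\,nq\,(Tnq)^f\,m^2\le m^2(2Tnq)^{f+2},$$
as required.

Now let the characteristic be a prime $p$ dividing $n$. Write $F=\langle\psi\rangle\times E$, where the order $e$ of $\psi$ is a power of $p$ and $p\nmid|E|$. On the space $C_L(E)$ the operator $\psi-1$ has kernel $C_L(F)$ and satisfies $(\psi-1)^e=0$. Hence $\dim C_L(E)\le me$. If $E=1$, then $\dim L\le mn$ and the zero subalgebra will do. Otherwise $EH$ is a Frobenius group with cyclic kernel $E$, and we repeat \S\S\,3--6 with $\pi$ defined as the average over $E$ and with $K_0=C_K(E)$. Lemma~\ref{comb}, applied to $EH$, holds for this $\pi$ with the same $f$. Apart from that lemma, the argument used only that $|G|=nq$ and that $\pi$ is a projection of rank at most $m$ which commutes with $G$ and is a linear combination of elements of $G$. All this remains true for $G=FH$, with $me$ in place of $m$, because $E$ is normal in $G$. We obtain an $FH$-invariant nilpotent subalgebra of class at most $N$.

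It remains to check the codimension in this case. The elements $g_i$ in Lemma~\ref{comb} now lie in $EH$, so it suffices to take $g\in EH$ in the definition of $X_k$. We may therefore use $d=me(Tnq/e)^f$ and $b=2^fnqd$. Since $f\ge1$, we have $d\le m(Tnq)^f$. As $e\le n$, the codimension is at most
$$(N+1)\,me\,b\le T^2\,2^f\,n^2q\,(Tnq)^f\,m^2\le m^2(2Tnq)^{f+2}.$$
This completes the proof.
\end{proof}

\begin{remark}\label{split}
If the field contains a primitive $n$th root of unity, the codimension can be bounded by $m^2(2Tq)^{f+2}$, independently of $n$. Indeed, every $F$-invariant subspace is then spanned by eigenvectors of $F$. Non-zero commutators of eigenvectors, and images of eigenvectors under $G$, are again eigenvectors. Moreover, an eigenvector has at most $q$ images under $G$ up to scalar factors. Put $d=m(Tq)^f$ and $b=2^fqd$. The proof of Lemma~\ref{exists} works for any $b$. The proofs of Lemmas~\ref{fixed} and~\ref{key} now apply to eigenvectors $u$ and $v$, since in the latter lemma it is enough to consider eigenvectors $x_2,\dots,x_T$. In Proposition~\ref{nilp} the subspaces $Z\cap\ker\pi$ and $Y$ are $F$-invariant, so each $x_k$ can be chosen to be an eigenvector. Then \eqref{orth} involves at most $(Tq)^f$ linear maps up to scalar factors, and the rest of the proof is unchanged.
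\end{remark}

\end{document}
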